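\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\tau}

\begin{document}
\title{Full asymptotic formulas for determinants of Toeplitz + Hankel matrices with unrelated Fisher--Hartwig symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
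\maketitle

\begin{abstract}
We determine the asymptotics of $\det(T_n(a)+H_n(b))$, with relative error $o(1)$, for symbols $a$ and $b$ that have zeros, poles and jumps and are not related to each other. Every factor depending on $n$ is explicit. Apart from powers of $n$, the formula contains a power of $\log n$ and the exponential of a cubic polynomial in a Lambert function of $n$. The result covers all uniformly positive definite matrices of this type, as well as a large class of non-Hermitian ones.
\end{abstract}

\section{Introduction}

Sums of finite Toeplitz and Hankel matrices arise in random matrix theory, in the Ising model, and in the spectral theory of Hankel operators. In each case one needs the behavior as $n\to\infty$ of
\[
D_n(a,b)=\det(T_n(a)+H_n(b))=\det(a_{j-k}+b_{j+k+1})_{j,k=0}^{n-1},
\]
where $a_k,b_k$ are the Fourier coefficients of $a,b\in L^1(\T)$. The symbols of greatest interest are those of Fisher--Hartwig type,
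\begin{equation}\label{FH}
a=c\prod_{\tau\in S}v_{\tau,\alpha_\tau}u_{\tau,\beta_\tau}.
\end{equation}
Here $S\subset\T$ is finite, $c$ is smooth, and for $0<\theta<2\pi$
\[
v_{\tau,\alpha}(\tau e^{i\theta})=(2-2\cos\theta)^\alpha,\qquad
u_{\tau,\beta}(\tau e^{i\theta})=e^{i\beta(\theta-\pi)}.
\]

The known formulas for such symbols have the form $G^nn^pE$ and tie $b$ to $a$. Basor and Ehrhardt \cite{BE1} treated $b=a$ with jumps. Deift, Its and Krasovsky \cite{DIK} settled the case where $a$ is even and $b(z)$ is $\pm a(z)$, $za(z)$ or $-a(z)/z$. In \cite{BE2} certain smooth non-even factors were added, and the general problem was named as the goal. Much less is known for unrelated symbols. Gharakhloo and Its \cite{GI1,GI2} developed a Riemann--Hilbert approach for analytic symbols. Fedele and Gebert \cite{FG} found the leading term of $\log D_n(1,b)$ when $b$ has jumps and $\|b\|_\infty<1$, and \cite{GK} gives a bounded remainder for generalized Hilbert matrices. These papers do not allow unrelated symbols with zeros or poles.

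In the present paper both symbols may have zeros, poles and jumps, and no relation between them is assumed. If $\gamma_\tau$ is the exponent of $b$ at $\tau$, then the decisive quantity is
\[
\delta_\tau=\alpha_\tau+\alpha_{\bt}-2\gamma_\tau .
\]
For $\delta_\tau<0$ the singularity of $b$ affects only the constant, and for $\delta_\tau=0$ it changes the power of $n$. For $\delta_\tau>0$ we show that the Fisher--Hartwig factor $n^{\alpha^2-\beta^2}$ of the point $\tau$ has to be replaced by
\begin{equation}\label{factor}
n^{\gamma^2-\beta^2+\frac18}\,(\log n)^{\gamma^2+\beta^2-\frac13}\,
\exp\Big(\frac{\pi\sigma^3}{6\delta}+\frac{3\sigma^2}{4}+\frac{\delta\sigma}{\pi}\Big),
\qquad \Big(\frac{\sigma}{2n}\Big)^{\delta}e^{\pi\sigma}=2\pi\lambda ,
\end{equation}
where $\lambda$ is the ratio of the leading coefficients at $\tau$. With this replacement the formula is exact up to a constant and a factor $1+o(1)$. The precise statement is Theorem \ref{main}.

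The hypotheses hold whenever the exponents are real, $a\ge0$, and $T_n(a)+H_n(b)\ge\eps T_n(a)$ for all $n$. They also hold, for real exponents, in the general non-Hermitian family of \cite{BE2}, whose asymptotics was left open there. We do not evaluate the constant, but we say exactly when it vanishes. We do not treat complex $\alpha_\tau,\gamma_\tau$, and in the case $\delta_\tau>0$ we require $\tau=\pm1$, $\lambda>0$ and $\Re\beta_\tau=0$. These last three requirements are automatic for positive definite matrices.

The argument has two parts. The first is a separation theorem in the spirit of \cite{BS,BE2}. We write the Hankel matrix as an integral over radii of the unit disc and compare reproducing kernels with those of a scale invariant model. For positive forms this is done by localization, as for Christoffel functions \cite{MNT}. Analytic continuation then removes positivity. The second part is the asymptotics of the model determinant, which has a Cauchy kernel of the type studied in \cite{KKN}. It leads to a boundary value problem with a shift, and we solve this by matching an outer solution with local ones, in the manner of \cite{DZ}. The outer solution uses Maxwell's conformal map for a plate capacitor. The order $\log^3n$ of the exponent in \eqref{factor} is what Widom's eigenvalue asymptotics for compact Hankel matrices \cite{W} would suggest.

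Section 2 collects known facts. In Section 3 we state the hypotheses and pass to sesquilinear forms. The model is introduced in Section 4, and the separation theorem is proved in Section 5. Section 6 contains the computation of the model determinant. The final formulas and some examples are in Section 7.

\section{Preliminaries}

We assume that $S$ contains $\pm1$ and is invariant under conjugation, allowing parameters to be zero. Throughout, $a$ is given by \eqref{FH} with
\[
\alpha_\tau>-\tfrac12,\qquad |\Re\beta_\tau|<\tfrac12,
\]
and $c\in C^\infty(\T)$ is nonvanishing with winding number zero. Define $c_\tau$ by $a(\tau e^{i\theta})\sim c_\tau|\theta|^{2\alpha_\tau}e^{\mp i\pi\beta_\tau}$ as $\theta\to\pm0$, and put $G[c]=\exp[\log c]_0$. The letters $C$ and $\eps$ denote positive constants that may change from line to line.

\begin{theorem}[\cite{Eh}; see also {\cite[Theorem 1.1]{DIK}}]\label{tFH}
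There is a constant $E_T\ne0$ such that $\det T_n(a)\sim E_T\,G[c]^n\,n^{\sum(\alpha_\tau^2-\beta_\tau^2)}$.
\end{theorem}

The symbol $b$ is any function of the form \eqref{FH} with real exponents greater than $-1/2$, arbitrary complex jump parameters, and an arbitrary $C^\infty$ factor. Integration by parts gives a complete asymptotic expansion
\begin{equation}\label{bk}
b_k\sim\sum_{\tau\in S}\bt^{\,k}\sum_{j\ge0}\kappa_{\tau,j}\,\frac{\Gamma(1+2\gamma_\tau+j)}{k^{1+2\gamma_\tau+j}},\qquad k\to+\infty,
\end{equation}
and this is all we use about $b$. We normalize $\gamma_\tau>-1/2$ so that $\kappa_\tau:=\kappa_{\tau,0}\neq0$, and put $\gamma_\tau=\infty$ if the inner series vanishes. If $b(\tau e^{i\theta})\sim d|\theta|^{2\gamma}e^{\mp i\pi\beta}$, then $\gamma_\tau=\gamma$ and $\kappa_\tau=-\pi^{-1}d\sin\pi(\gamma+\beta)$, unless this number is zero.

We identify bounded forms on a Hilbert space with operators and write $\Re B=(B+B^*)/2$. Two standard facts will be used.

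\begin{lemma}[C\'ea]\label{cea}
Let $\Re B\ge\eps$, let $\Pi$ be an orthogonal projection, and let $B_\Pi$ be the compression of $B$ to its range. Then $\|B_\Pi^{-1}\|\le\eps^{-1}$ and
$\|B^{-1}f-B_\Pi^{-1}\Pi f\|\le \eps^{-1}\|B\|\,\|(I-\Pi)B^{-1}f\|$.
\end{lemma}

\begin{lemma}[Two constants theorem]\label{two}
Let $f$ be analytic with $|f|\le M$ in a bounded domain, and let $|f|\le\eps M$ on a segment in it, where $\eps\le1$. Then $|f(z)|\le\eps^\vartheta M$, where $\vartheta>0$ depends only on $z$, the domain and the segment.
\end{lemma}

\section{Reformulating the problem}

We call the sets $r=\{\tau,\bt\}\subset S$ \emph{classes}, and we call $\tau$ \emph{dominant} if $\delta_\tau>0$. Introduce the $S\times S$ matrices
\[
A(\xi)=\operatorname{diag}\big(\pi^{-1}c_\tau\cosh\pi(\xi+i\beta_\tau)\big),\qquad
W_{\tau,\bt}=\bt\kappa_\tau\quad\text{if }\delta_\tau\ge0,
\]
all other entries of $W$ being zero. Let $A_r,W_r$ be their blocks. Our hypotheses are the following.
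\begin{itemize}
\item[(I)] If $\tau$ is dominant, then $\tau=\pm1$, $\Re\beta_\tau=0$, and $\lambda_\tau:=\tau\kappa_\tau/c_\tau>0$.
\item[(II)] For every other class $r$ there are invertible diagonal matrices $L_r,M_r$ such that $\Re\big(L_r(A_r(\xi)+W_r)M_r\big)\ge\eps\cosh\pi\xi$ for all $\xi\in\R$.
\end{itemize}
Condition (II) holds if $W_r$ is small, in particular if it is zero. For the classes in (II) put
\begin{equation}\label{Omr}
\Omega_r=\frac1{2\pi}\int_\R\log\det\big(I+A_r(\xi)^{-1}W_r\big)\,d\xi ,
\end{equation}
with the continuous logarithm vanishing at infinity.

Let $\cP_n$ be the space of polynomials of degree less than $n$, and let $v=\prod v_{\tau,\alpha_\tau}$. Put $e_\tau=\gamma_\tau$ for dominant $\tau$ and $e_\tau=\alpha_\tau$ otherwise. For $0\le s\le1$ define
\[
J(t)p=\big(t^{e_\tau}p(\tau e^{-t})\big)_{\tau\in S},\qquad
\|p\|_s^2=\frac1{2\pi}\int_0^{2\pi}|p|^2v\,d\theta+s\int_0^1|J(t)p|^2dt .
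\]
Let $\cH$ be the completion of the polynomials with respect to $\|\cdot\|_1$. Note that $\|p\|_0$ is the $H^2$ norm of $p\prod(1-\bt z)^{\alpha_\tau}$. Hence $\cH$ is a space of analytic functions in the disc, and
\begin{equation}\label{pt}
|p(z)|\le C(1-|z|)^{-1/2}\prod|1-\bt z|^{-\alpha_\tau}\,\|p\|_0 .
\end{equation}
By the Fej\'er--Riesz inequality, the non-dominant components of $J(t)p$ have $L^2(0,1)$ norm at most $C\|p\|_0$.

\begin{lemma}\label{lJ}
For $0<s,t\le1$ we have $|J(t)p|^2\le\Lambda(t,s)\|p\|_s^2$, where
\[
\Lambda(t,s)=\frac Ct\min\Big\{t^{-C},\ \frac{\log^2(4/t)}s\Big\},\qquad
\int_0^1\Lambda(t,s)\,ds\le\frac{C\log^3(4/t)}t .
\]
For $p\in\cP_n$ we also have $|J(t)p|\le Cn^Ct^{\min e_\tau}\|p\|_0$.
\end{lemma}

\begin{proof}
The first bound in $\Lambda$ follows from \eqref{pt}, and it implies the second one if $t\ge1/2$. For $t<1/2$, the function $f(x)=p(\tau e^{-t(1+x)})$ is at most $Ct^{-C}\|p\|_0$ for $|x|\le3/4$. Its Taylor polynomial $f_N$ of degree $N\approx C\log(4/t)$ therefore approximates it on $[-\frac12,\frac12]$ within $t^{C'}\|p\|_0$, for any prescribed $C'$. Now use $|f_N(0)|^2\le CN^2\int_{-1/2}^{1/2}|f_N|^2$. The last claim follows from \eqref{pt} on $|z|=1-1/(2n)$ and the maximum principle for $z^{-n}p$.
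\end{proof}

By \emph{data} we mean a pair $(g,W')$. Here $g$ is Lipschitz on each arc of $\T\setminus S$, and $W'$ is an $S\times S$ matrix that is block diagonal with respect to the classes. Put
\[
g_\tau^\pm=\lim_{\theta\to\pm0}\frac{(gv)(\tau e^{i\theta})}{|\theta|^{2\alpha_\tau}},\qquad
A'(\xi)=\operatorname{diag}\Big(\frac{g^+_\tau e^{-\pi\xi}+g^-_\tau e^{\pi\xi}}{2\pi}\Big).
\]
Thus $A'=A$ when $gv=a$. The data are \emph{sectorial} if $\Re g\ge\eps$, if $\Re W'_r>0$ on the dominant classes, and if $\Re(A_r'(\xi)+W_r')\ge\eps\cosh\pi\xi$ on the others. This is an open and convex condition. The data are \emph{positive} if $g\ge\eps$ and $W'$ is positive definite. With a parameter $m_0>0$, to be chosen in Lemma \ref{coer}, we define
\[
\sT(p,q)=\frac1{2\pi}\int_0^{2\pi}gv\,p\bar q\,d\theta,\qquad
\sH(p,q)=\int_0^1e^{-2m_0t}\langle W'J(t)p,J(t)q\rangle\,dt,
\]
and $\sB_s=\sT+s\sH$. Finally, let $B(p,q)=\sum(a_{j-k}+b_{j+k+1})p_k\bar q_j$.

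\begin{proposition}\label{red}
Assume (I) and (II). Then $B$ is bounded on $\cH$. There are polynomials $r_1,r_2$ of equal degree $d$, with simple zeros lying outside the closed disc, such that the data
\[
gv=\frac a{r_1\bar r_2},\qquad W'=\operatorname{diag}\big(\overline{r_2(\tau)}\big)^{-1}\,W\operatorname{diag}\big(r_1(\tau)\big)^{-1}
\]
are sectorial. For every $m_0$ we have $B(p/r_1,q/r_2)=\sB_1(p,q)+Q(p,q)$, where $Q$ is trace class on $\cH$.
\end{proposition}

\begin{proof}
Let $L_\tau,M_\tau$ be the diagonal entries in (II). For dominant $\tau$ take $L_\tau=1$ and $M_\tau=1/c_\tau$. The numbers $L_\tau M_\tau c_\tau e^{\mp i\pi\beta_\tau}$ have positive real part, and the jumps of $\Im\log(a/v)$ are smaller than $\pi$. So there is a continuous $\phi$ on $\T$ with $e^{-\phi(\tau)}=L_\tau M_\tau$ and $|\Im(\log(a/v)-\phi)|\le\pi/2-\eps$. Approximate $\phi$ by $\phi_1+\bar\phi_2$, where $\phi_1,\phi_2$ are polynomials.

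As $\eps'\to0$, the functions $f_\tau=1-((1-\bt z)/2)^{\eps'}$ tend to $1$ at $\tau$ and to $0$ at the other points of $S$, and $\Im f_\tau\to0$ uniformly. Add $\sum x_\tau f_\tau$ to $\phi_1$ and subtract $\sum\bar x_\tau f_\tau$ from $\phi_2$. This changes $\phi_1+\bar\phi_2$ arbitrarily little, and for suitable $x_\tau$ it brings $e^{-\phi_1(\tau)}$ close to $M_\tau$. Sufficiently good generic polynomial approximations $r_i$ of $e^{\phi_i}$ then give sectorial data.

By \eqref{bk}, for any $N$ the Hankel part of $B(p,q)$ equals
\begin{equation}\label{slit}
\sum_\tau\int_0^1w_\tau(t)\,p(\bt e^{-t})\overline{q(\tau e^{-t})}\,dt+\sum_{j,k}\rho_{j+k+1}p_k\bar q_j,
\end{equation}
where $w_\tau(t)=\bt\kappa_\tau t^{2\gamma_\tau}(1+O(t))$ and $\rho_k=O(k^{-N})$. By \eqref{pt} we have $|p_k|\le C(k+1)^C\|p\|_0$, so the last sum is trace class for large $N$. Multiplication by $r_i^{\pm1}$ is bounded on $\cH$. After the substitution $p/r_1,q/r_2$, the integrals in \eqref{slit} differ from $\sH$ by integrals with weights $O(t^{e_\tau+e_{\bt}+\eps})$. The trace norm of these is at most $C\int_0^1t^\eps\Lambda(t,1)\,dt<\infty$.
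\end{proof}

\section{Additional operator theoretic results}

The model lives in the half-plane $\Re\zeta>0$. For $0<R\le\infty$ consider the vectors $F=(F_\tau)_{\tau\in S}$ with
$F_\tau(\zeta)=\int_0^Rf_\tau(x)e^{-\zeta x}dx$ and $f_\tau\in C_c^\infty(0,R)$. Put $J(t)F=(t^{e_\tau}F_\tau(t))_{\tau\in S}$ and
\begin{align*}
\sT^0(F,G)&=\sum_{\tau,\pm}\frac{g_\tau^\pm}{2\pi}\int_{\pm\theta>0}|\theta|^{2\alpha_\tau}F_\tau(-i\theta)\overline{G_\tau(-i\theta)}\,d\theta,\\
\sH^0(F,G)&=\int_0^\infty\langle W'J(t)F,J(t)G\rangle\,dt,\qquad \sB_s^0=\sT^0+s\sH^0 .
\end{align*}
Let $\|F\|_s^2$ be the value of $\sB^0_s(F,F)$ for $g_\tau^\pm=1$ and $W'=I$. Let $\cE_R$ be the completion with respect to $\|\cdot\|_1$. Since $\zeta^{\alpha_\tau}F_\tau\in H^2$,
\begin{equation}\label{pt0}
|F_\tau(\zeta)|\le C(\Re\zeta)^{-1/2}|\zeta|^{-\alpha_\tau}\|F\|_0 .
\end{equation}
Hence Lemma \ref{lJ} holds for $F\in\cE_n$ with the same proof. For its last claim, apply the maximum principle to $e^{n\zeta}F_\tau(\zeta)/(2-\zeta)$ in $\Re\zeta\le1/n$.

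Introduce the Mellin transform
\begin{equation}\label{mel}
\hat F_\tau(\xi)=\int_0^\infty F_\tau(t)t^{\alpha_\tau-\frac12+i\xi}dt
=\Gamma(\tfrac12+\alpha_\tau+i\xi)\int_0^Rf_\tau(x)x^{-\alpha_\tau-\frac12-i\xi}dx .
\end{equation}
Rotating the path of integration and applying Plancherel's theorem gives
\begin{equation}\label{symb}
\sT^0(F,G)=\frac1{2\pi}\int\langle A'\hat F,\hat G\rangle\,d\xi,\qquad
\sH^0(F,G)=\frac1{2\pi}\int\langle W'\hat F,\hat G\rangle\,d\xi .
\end{equation}
The second formula is valid on the non-dominant classes.

We now connect the model with polynomials. Let $\chi(\zeta)=(1-e^{-\zeta})/\zeta$ and fix a large integer $M$. For $m=1,2,\dots$ put
\begin{gather*}
\chi_{\tau,m}(\zeta)=\chi(m\zeta)\,\chi(\zeta)^M\prod_{\tau'\ne\tau}\Big(\frac{1-\bt'\tau e^{-\zeta}}{1-\bt'\tau}\Big)^M,\\
(U_mp)_\tau(\zeta)=\chi_{\tau,m}(\zeta)\,p(\tau e^{-\zeta}),\qquad
(\Sigma_mF)(z)=\sum_\tau\sum_{\tau e^{-\zeta}=z}\chi_{\tau,m}(\zeta)F_\tau(\zeta).
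\end{gather*}
Let $\nu=m+M|S|+1$. Then $U_m\cP_n\subset\cE_{n+\nu}$, and Poisson summation shows that $\Sigma_m\cE_{n-\nu}\subset\cP_n$.

\begin{lemma}\label{trans}
For positive data, uniformly in $0\le s\le1$,
\begin{align*}
\sB_s^0(U_mp,U_mp)&\le(1+Cm^{-1/2})\,\sB_s(p,p),\\
\sB_s(\Sigma_mF,\Sigma_mF)&\le(1+Cm^{-1/2})\,\sB^0_s(F,F).
\end{align*}
For $t\le1/m$ we have $J(t)U_mp=(I+O(mt))J(t)p$ and
$J(t)\Sigma_mF=(I+O(mt))J(t)F+O(t)\|F\|_0$.
\end{lemma}

\begin{proof}
For $|\zeta|\le\eps m^{-1/2}$ we have $\chi_{\tau,m}=\chi(m\zeta)(1+O(\zeta))$ and $|\chi(m\zeta)|\le1$. In this region the weights of the two forms agree up to a factor $1+O(m^{-1/2})$. This gives the main terms.

Elsewhere $|\chi(m\zeta)|\le Cm^{-1/2}$. The remaining factor of $\chi_{\tau,m}$ is $O(|\zeta|^{-M})$, and it vanishes to order $M$ at every $\zeta\neq0$ with $\tau e^{-\zeta}\in S$. On the imaginary axis, its squared modulus times either of the weights $|\theta|^{2\alpha_\tau}$ and $v(\tau e^{i\theta})$ is therefore at most $C(1+|\theta|)^{-4}$ times the other weight. Summing over the periods, we see that this part of the axis contributes $O(m^{-1/2})\|\cdot\|_0$ to the norm.

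The range $\eps m^{-1/2}<t<1$ contributes $O(m^{-1/2})\|\cdot\|_s$. By \eqref{pt}, the range $t>1$ contributes $O(m^{-1})\|p\|_0$ to the norm of $U_mp$. By \eqref{pt0}, the terms with $\Im\zeta\ne0$ in $(\Sigma_mF)(\tau e^{-t})$ add up to $O(m^{-1}t^{M-1/2})\|F\|_0$. All the claims follow.
\end{proof}

\begin{lemma}\label{coer}
For a compact set of sectorial data and sufficiently large $m_0$, we have $\Re\sB_s\ge\eps\|\cdot\|_s^2$ and $\Re\sB^0_s\ge\eps\|\cdot\|_s^2$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
The dominant classes contribute positively, so we may delete them from $\sH$ and $\sH^0$. Then \eqref{symb} gives $\Re\sH^0\ge-(1-2\eps)\Re\sT^0$, which settles the model. Apply this inequality to $F=e^{-m_0\zeta}U_mp$. Lemma \ref{trans} with $s=0$ gives $\Re\sT^0(F,F)\le(1+Cm^{-1/2})\Re\sT(p,p)$. Also $\sH^0(F,F)=\sH(p,p)+O(m/m_0)\|p\|_0^2$. Choosing first $m$ and then $m_0$ large, we obtain $\Re\sH\ge-(1-\eps)\Re\sT$.
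\end{proof}

Let $\sB_{s,n}$ and $\sB^0_{s,R}$ be the compressions to $\cP_n$ and $\cE_R$. Define the $S\times S$ matrices
\[
K_n(t,s)=J(t)\sB_{s,n}^{-1}J(t)^*,\qquad K^0_R(t,s)=J(t)(\sB^0_{s,R})^{-1}J(t)^* .
\]
Both are $O(\Lambda(t,s))$. By Lemma \ref{cea}, both converge as $n,R\to\infty$ for fixed $t,s>0$. The model is a direct sum over the classes, and we put
\[
I_r(n)=\int_0^1\!\!\int_0^1\tr\big(W_r'K^0_n(t,s)_r\big)\,dt\,ds .
\]
For dominant $\tau$, let $\Xi_\tau(\lambda)=\det(I+\lambda(\sT^0)^{-1}\sH^0)$. The determinant is taken on the $\tau$-component of $\cE_1$, with $g^\pm_\tau=e^{\mp i\pi\beta_\tau}$ and $W'=1$. It exists because $\sH^0$ is trace class there, by \eqref{pt0} and Lemma \ref{lJ}.

\begin{lemma}\label{lI}
For the data of Proposition \ref{red}, the difference $I_r(n)-\log\Xi_\tau(\lambda_\tau n^{\delta_\tau})$ converges if $r=\{\tau\}$ is dominant. For the other classes, $I_r(n)-\Omega_r\log n$ converges.
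\end{lemma}

\begin{proof}
In the dominant case, Jacobi's formula and a dilation show that $I_r(n)$ with the $t$-integral extended to $(0,\infty)$ equals $\log\Xi_\tau(\lambda_\tau n^{\delta_\tau})$. For $t>1$ the integrand is $O(t^{-1-\delta_\tau})$ by \eqref{pt0}, so this part converges.

In the other case we have $K_R^0(t,s)=t^{-1}K^0_{Rt}(1,s)$ on the class $r$. By \eqref{symb}, the element $F=(\sB^0_{s,\infty})^{-1}J(1)^*x$ has $\hat F=(A'_r+sW'_r)^{-1}x$, so
\[
K^0_\infty(1,s)=\frac1{2\pi}\int(A_r'(\xi)+sW_r')^{-1}d\xi .
\]
By \eqref{mel}, $\|F_\tau\|_0$ is equivalent to the Sobolev norm of order $\alpha_\tau$ of $y\mapsto f_\tau(e^y)e^{(1/2-\alpha_\tau)y}$. For our $F$, the Fourier transform of this function is analytic and exponentially decreasing in a strip. So the function and its derivatives decay exponentially, and $\operatorname{dist}(F,\cE_R)=O(R^{-\eps})$. Lemma \ref{cea} gives $K_R^0(1,s)=K^0_\infty(1,s)+O(R^{-\eps})$, uniformly in $s$.

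Now $I_r(n)=\int_0^1\!\int_0^n\tr(W_r'K_R^0(1,s))\,R^{-1}dR\,ds$, and this integral converges at $R=0$ by Lemma \ref{lJ}. It remains to note that
$\int_0^1\tr W'_r(A'_r+sW'_r)^{-1}ds=\log\det(I+A_r^{-1}W_r)$.
\end{proof}

\section{Separation theorems}

\begin{theorem}\label{sep}
For sectorial data and large $m_0$ there is $E_0\ne0$ such that
\[
\det\sB_{1,n}/\det\sB_{0,n}\sim E_0\exp\sum_rI_r(n).
\]
\end{theorem}

\begin{proof}
By Jacobi's formula, the logarithm of the left side is
\[
\int_0^1\!\!\int_0^1e^{-2m_0t}\tr(W'K_n(t,s))\,dt\,ds .
\]
Since $t\Lambda$ is integrable, omitting the factor $e^{-2m_0t}$ changes this by a convergent sequence. So we must show that $\iint(K_n-K_n^0)$ converges. By the last claim of Lemma \ref{lJ}, the range $t<2n^{-C_1}$ contributes $o(1)$ for some $C_1\ge1$. For $j\ge1$ put
\[
X_{n,j}=\int_0^1\!\!\int_{2^{-j}}^{2^{1-j}}(K_n-K_n^0)\,dt\,ds .
\]
Then $X_{n,j}=O(j^3)$, and $X_{n,j}$ converges as $n\to\infty$. By dominated convergence it suffices to prove
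\begin{equation}\label{shell}
|X_{n,j}|\le C2^{-\eps j}\qquad\text{for }2^j\le n^{C_1}.
\end{equation}

Suppose first that the data are positive. Then
$\langle K_nx,x\rangle=\sup_{p\in\cP_n}|\langle J(t)p,x\rangle|^2/\sB_s(p,p)$, and similarly for $K^0_R$. Take $m=\lceil2^{j/(2C_1)}\rceil$. We may assume that $j$ is large. Then $mt\le Cm^{-1}$ on the $j$th interval, and $\nu/n\le Cm^{-1}$. Lemma \ref{trans} gives
\[
K^0_{n-\nu}-Cm^{-1/2}\Lambda\le K_n\le K^0_{n+\nu}+Cm^{-1/2}\Lambda .
\]
With $\ell=1\pm\nu/n$, a dilation gives $K^0_{n\ell}(t,s)=K_n^0(\ell t,s)+O(m^{-1}\Lambda)$. Integrating, we find $|X_{n,j}|\le Cm^{-1/2}j^3$, which is \eqref{shell}.

Now write general sectorial data as $Z_1+iZ_2$ with $Z_1,Z_2$ Hermitian. Let $Z_0=(1,I)$ and
\[
Z(z)=Z_0-z^2(Z_1-Z_0)+zZ_2 .
\]
Then $Z(i)$ is the given data, and $Z(z)$ is positive for small real $z$. For $z=iy$ with $0\le y\le1$, the Hermitian part of $Z(z)$ is $(1-y^2)Z_0+y^2Z_1$. So $Z(z)$ is sectorial on a compact neighborhood of $[0,i]$, and we choose $m_0$ for this family. The entries of $X_{n,j}$ are analytic and $O(j^3)$ on the neighborhood, and they satisfy \eqref{shell} on a real segment. Lemma \ref{two} gives \eqref{shell} at $z=i$, with a smaller $\eps$.
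\end{proof}

Call $B$ \emph{nondegenerate} if the only $f\in\cH$ with $B(f,q)=0$ for all polynomials $q$ is $f=0$.

\begin{theorem}\label{sep2}
Assume (I) and (II), and let $d$ be as in Proposition \ref{red}. Then
\[
\frac{D_n(a,b)}{\det T_n(a)}=(E_1+o(1))\;n^{\sum\Omega_r}\prod_{\tau\text{ dominant}}\Xi_\tau\big(\lambda_\tau(n+d)^{\delta_\tau}\big),
\]
where $E_1\ne0$ if and only if $B$ is nondegenerate.
\end{theorem}

\begin{proof}
Let $N=n+d$. Define $V_i:\cP_N\to\C^d$ by $V_ip=(x^{-N}p(x))_x$, where $x$ runs through the zeros of $r_i$. Then $\ker V_i=r_i\cP_n$. Use the bases of $\cP_N$ formed by $r_iz^k$ $(k<n)$ and $z^n,\dots,z^{N-1}$. Proposition \ref{red} gives
\begin{equation}\label{border}
D_n(a,b)=C_0\big(r_1(0)\overline{r_2(0)}\big)^n\det\begin{pmatrix}\sB_{1,N}+Q_N&V_2^*\\V_1&0\end{pmatrix},
\end{equation}
with matrices taken in the monomial basis and $C_0\ne0$ depending only on $r_1,r_2$. The same formula holds for $\det T_n(a)$, with $\sB_{0,N}$ in the corner.

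The substitution $p\mapsto z^{-N}p$ preserves $\sT$ and turns $V_i$ into evaluations at fixed points outside the disc. So the $V_i$ are uniformly bounded in $\|\cdot\|_0$. Composed with the projection onto $\cP_N$, they tend to zero strongly on $\cH$. By Lemma \ref{cea}, $\sB_{1,N}^{-1}Q_N$ tends to $X=\sB_1^{-1}Q$ in trace norm. Hence $\|V_1\sB_{1,N}^{-1}Q_N\|\to0$. Factor out $\sB_{1,N}$ in \eqref{border} and subtract $V_1$ times the first row from the second. The determinant becomes
\[
\det\sB_{1,N}\cdot\big(\det(I+X)\det(-V_1\sB_{1,N}^{-1}V_2^*)+o(1)\big).
\]

For $x\in\C^d$, Lemma \ref{cea} shows that $z^{-N}\sB_{0,N}^{-1}V_2^*x$ converges in $\|\cdot\|_0$. Approximate the limit within $\eps$ by a polynomial $f$ in $1/z$. Since $e_\tau>-1/2$, we have $\int_0^1|J(t)z^Nf|^2dt\to0$. Thus $z^Nf$ solves $\sB_{1,N}p=V_2^*x$ up to an error $O(\eps)$. It follows that $V_1(\sB_{1,N}^{-1}-\sB_{0,N}^{-1})V_2^*\to0$.

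Theorem \ref{tFH}, applied to $a$ and to $a/(r_1\bar r_2)$, shows that $\det(V_1\sB_{0,N}^{-1}V_2^*)$ has a nonzero limit. Therefore
\[
\frac{D_n(a,b)}{\det T_n(a)}=\frac{\det\sB_{1,N}}{\det\sB_{0,N}}\big(\det(I+X)+o(1)\big).
\]
Now apply Theorem \ref{sep} and Lemma \ref{lI}. Finally, $\det(I+X)\ne0$ if and only if $\sB_1+Q$ is injective, which means that $B$ is nondegenerate.
\end{proof}

\section{Determinant computations}

In this section we fix a dominant point and drop the index $\tau$. Thus $\delta=2\alpha-2\gamma>0$ and $\beta\in i\R$. For large $\lambda>0$ define $\mu$ and $\sigma$ by
\begin{equation}\label{sig}
\mu=\log(2\pi\lambda)=\pi\sigma+\delta\log(\sigma/2).
\end{equation}
Our goal is the following result.

\begin{theorem}\label{tXi}
As $\lambda\to+\infty$, the function $\Delta=\delta\lambda\,\Xi'(\lambda)/\Xi(\lambda)$ satisfies
\[
\Delta=\frac{\sigma^2}2+\frac{\delta\sigma}\pi+\gamma^2-\alpha^2+\frac18
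+\frac{\delta}{\pi\sigma}\Big(\gamma^2+\beta^2-\frac13\Big)+O(\sigma^{-3/2}).
\]
\end{theorem}

We begin by expressing $\Delta$ through a boundary value problem. Write $\xi^\pm=\xi\pm i\delta/2$. By \eqref{mel}, \eqref{symb} and the reflection formula,
\[
F\mapsto k(\xi)=\frac{\Gamma(\frac12+\alpha-i\xi)\,\hat F(\xi)}{\Gamma(\frac12+\beta-i\xi)\,\Gamma(\frac12+\alpha+i\xi)}
\]
maps $(\cE_1,\sT^0)$ unitarily onto $H^2$ of the upper half-plane, with the measure $d\xi/2\pi$. After a real translation of $\xi$, the form $\lambda\sH^0$ becomes $\frac1{2\pi}\int e^{V(\xi)}|k(\xi^+)|^2d\xi$, where
\[
e^{V(\xi)}=\lambda\left|\frac{\Gamma(\frac12+\gamma+\beta+i\xi)\,\Gamma(\frac{1+\delta}2+i\xi)}{\Gamma(\frac12+\gamma+\delta+\beta+i\xi)}\right|^2 .
\]
The function $V$ is analytic, with bounded derivative, in a strip and in sectors around $\R$. It satisfies $V=\mu-\pi|\xi|-\delta\log|\xi|+O(1/\xi)$.

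It follows that $\Xi(\lambda)=\det(I+\mathcal K)$ on $L^2(\R)$, with the kernel
\[
\mathcal K(\xi,\xi')=\frac{e^{V(\xi)/2}e^{V(\xi')/2}}{2\pi(\delta-i(\xi-\xi'))}.
\]
The operator $\delta\mathcal K-i[\xi,\mathcal K]$ has rank one. Also $\tr\big((I+\mathcal K)^{-1}[\xi,\mathcal K]\big)=0$, since conjugation by $e^{i\eps\xi}$ does not change the determinant. Hence $\Delta=\frac1{2\pi}\langle(I+\mathcal K)^{-1}e^{V/2},e^{V/2}\rangle$.

Put $f=e^{V/2}(I+\mathcal K)^{-1}e^{V/2}$. Let $\varphi$ and $\psi$ be the values of
$1+\frac1{2\pi i}\int f(\xi)(z-\xi^-)^{-1}d\xi$
above and below the line $\Im z=-\delta/2$, respectively. Then $f(\xi)=e^{V(\xi)}\varphi(\xi^+)$, and
\begin{equation}\label{bvp}
\psi(\xi^-)=\varphi(\xi^-)+e^{V(\xi)}\varphi(\xi^+),\qquad \varphi(iy)=1-\Delta/y+O(y^{-2}).
\end{equation}
Moving the line of integration continues $\varphi$ and $\psi$ slightly across it. Put $V_+=\max(V,0)$.

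\begin{lemma}\label{apri}
There is $\eps_0>0$ such that the following hold for real $\xi$.
\begin{itemize}
\item[(a)] $|\varphi|\le\sigma^C$ for $\Im z\ge0$, and $|\varphi(\xi^+)|\le\sigma^Ce^{-V_+(\xi)/2}$.
\item[(b)] $|\varphi(\xi-iy)|\le\sigma^Ce^{yV_+(\xi)/(\delta+\eps_0)}$ for $0\le y\le(\delta+\eps_0)/2$.
\item[(c)] $|\psi(\xi-iy)|\le\sigma^Ce^{V_+(\xi)/2}$ for bounded $y\ge\delta/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be the outer function with $|q|^2=e^{-V_+}$ on $\R$ and $q(\infty)=1$. Since $V_+$ is Lipschitz, $\log|q(\xi+iy)|^2=-V_+(\xi)+O(\log\sigma)$ for bounded $y\geq0$.

For $|\eps|\le\eps_0$, the function $k=\varphi(\cdot+i\eps)-1$ satisfies
\[
\int k\bar l+\int e^{V(\xi+i\eps)}(1+k(\xi^+))\overline{l(\xi^+)}=0\qquad\text{for all }l\in H^2 .
\]
Here $e^{V(\xi+i\eps)}=e^{V(\xi)}(1+O(\eps))$. Taking $l=1+k-q$, we see that $\int|k|^2+\int e^V|1+k(\xi^+)|^2$ is at most $C$ times the same expression for $q-1$, and this is at most $\sigma^C$. Averaging over $\eps$ and using the mean value property gives (a).

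Next apply Cauchy's formula in $\Im z<0$ to $\varphi(z)\overline{q(\bar z)}-1$, continued by $\psi(z)\overline{q(\bar z)}-1$ below the line $\Im z=-\delta/2\pm\eps_0$. Both densities have $L^2$ norm at most $\sigma^C$. This gives (c), and it gives (b) for $y=(\delta+\eps_0)/2$. The rest of (b) follows from (a) and the subharmonicity of $\log|\varphi|$ in the strip.
\end{proof}

We now construct the outer solution. Let $\eta=\delta/2\pi$ and
\[
z(w)=w+\eta\log\frac{w-\sigma}{w+\sigma},\qquad
x(w)=w-2\eta\operatorname{artanh}\frac w\sigma .
\]
On the two sides of $(-\sigma,\sigma)$ the function $z(w)$ takes the values $x(w)^\pm$. In the variable $w$ the shift in \eqref{bvp} therefore disappears. Define
\[
L(w)=\frac1{2\pi i}\int_{-\sigma}^\sigma\frac{V(x(w'))}{w-w'}\,dw',\qquad
\Theta=\int_{-\sigma}^\sigma V(x(w))\,dw .
\]
For $|w\mp\sigma|\ge\rho_0$, where $\rho_0$ is a large constant, put
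\[
R(w)=e^{-L(w)}z'(w)^{1/2}\cdot\begin{cases}\varphi(z(w)),&\Im w>0,\\ \psi(z(w)),&\Im w<0.\end{cases}
\]
Where necessary, $\psi$ is continued upward by means of \eqref{bvp}.

\begin{lemma}\label{lR}
Let $\rho=\sigma^{1/12}$. For $|w\mp\sigma|\ge\rho$ and every $N$,
\begin{equation}\label{Rexp}
R(w)=1+\sum_{k\ge1}\Big(\frac{r_k^+}{(w-\sigma)^k}+\frac{r_k^-}{(w+\sigma)^k}\Big)+O(\sigma^{-N}),\qquad |r_k^\pm|\le\sigma^C\rho^{k/2}.
\end{equation}
Moreover $\Delta=\Theta/2\pi+i(r_1^++r_1^-)+O(\sigma^{-N})$.
\end{lemma}

\begin{proof}
On the real axis, $\Re L=0$ outside $[-\sigma,\sigma]$, and $\Re L=\mp V(x(w))/2$ on the two sides of this interval. On the circles $|w\mp\sigma|=\rho_0$ we have $\Re L=O(\log\sigma)$. Lemma \ref{apri} and the maximum principle in each half-plane give $|R|\le\sigma^C$.

By \eqref{bvp}, the jump of $R$ across the interval is $\varphi(x^-)e^{-L_-}z'^{1/2}$, where $L_-$ is the boundary value from below. Outside the interval the jump is $e^{V(z+i\delta/2)}\varphi(z+i\delta)e^{-L}z'^{1/2}$. By Lemma \ref{apri}, the jumps and their derivatives are $O(\sigma^Ce^{-\eps||w|-\sigma|})$. Cauchy's formula in the exterior of the circles $|w\mp\sigma|=\rho^{1/2}$ gives \eqref{Rexp}. Since $z(w)=w+O(1/w)$, comparing the coefficients of $1/w$ gives the last claim.
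\end{proof}

\begin{lemma}\label{lTheta}
We have
\[
\frac\Theta{2\pi}=\frac{\sigma^2}2+\frac{\delta\sigma}\pi+\gamma^2-\alpha^2-\frac1{24}+\frac\delta{\pi\sigma}\Big(\gamma^2+\beta^2-\frac1{12}\Big)+O(\sigma^{-2}).
\]
\end{lemma}

\begin{proof}
Only the even part of $V$ contributes. Write it as $\mu-\pi|\xi|-\delta\log|\xi|+\varrho(\xi)$. For $\Re x>0$, the function
\[
\log\Gamma(x+\zeta)-(\zeta+x-\tfrac12)\log\zeta+\zeta-\tfrac12\log2\pi=\frac{B_2(x)}{2\zeta}-\frac{B_3(x)}{6\zeta^2}+\cdots
\]
is analytic for $\Re\zeta>0$; here $B_2,B_3$ are Bernoulli polynomials. So its principal value integral over $\zeta=i\xi$ is $\frac\pi2B_2(x)$. Summing over the Gamma functions in $e^V$, we get $\varrho=\varrho_2\xi^{-2}+O(\xi^{-4})$ and
\[
\varrho_2=\frac{\delta-\delta^3}{24}-\delta(\alpha^2+\beta^2),\qquad
\int_\R\varrho=\pi\Big(\frac{\delta^2}4-2\alpha\delta-\frac1{12}\Big).
\]
Substitute $w=\sigma\tanh\theta$, so that $x=w-\delta\theta/\pi$. The range $|\theta|>\sigma^{1/2}$ is negligible. The integrals over $(0,\infty)$ of $\theta/\cosh^2\theta$, $2\theta/\sinh2\theta$ and $\theta^2/\sinh^2\theta$ are $\log2$, $\pi^2/8$ and $\pi^2/6$. Hence, up to $O(\sigma^{-2})$,
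\begin{gather*}
\int|x|\,dw=\sigma^2-\frac{2\delta\sigma\log2}\pi,\qquad
\int\log|x|\,dw=2\sigma\log\sigma-2\sigma-\frac{\pi\delta}4-\frac{\delta^2}{6\sigma},\\
\int\varrho(x)\,dw=\Big(1+\frac\delta{\pi\sigma}\Big)\int_\R\varrho-\frac{2\varrho_2}\sigma .
\end{gather*}
In the last integral we replaced $x$ by $w(1-\delta/\pi\sigma)$, using $\varrho'=O(|\xi|^{-3})$. Now add the terms, and use \eqref{sig} and $\gamma=\alpha-\delta/2$.
\end{proof}

It remains to find $r_1^\pm$. For this we use exact solutions of the adjoint local problem. For a polynomial $\Psi$, define the entire functions
\[
Y(z)=\int_{e^{i\pi/4}\R}e^{\frac{i\pi}\delta(x^2/2-xz)}\,2^{ix/2}e^{\pi x/4}\,\Gamma\Big(\frac{1+ix}2\Big)\Psi(x)\,dx,\qquad
Z(z)=Y(z)+Y(z-i\delta).
\]
Both are $O(e^{C|z|^2})$.

\begin{lemma}\label{lY}
Let $z=\omega+\eta\log\omega$ and $\omega\to\infty$. Then $Y(z)$ for $-\pi\le\arg\omega\le\pi/8$ and $Z(z)$ for $-\pi/8\le\arg\omega\le\pi$ have one and the same asymptotic expansion
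\[
C_0\,e^{-\frac{i\pi}{2\delta}\omega^2-\frac i2\omega}\,(1+\eta/\omega)^{-1/2}\,(\cD\Psi)(\omega).
\]
Here $C_0\ne0$, and $\cD\Psi$ is a Laurent series in $1/\omega$ that is linear in $\Psi$. It satisfies $\cD x^k=\omega^k(1+O(1/\omega))$ and, up to $O(\omega^{-2})$,
\begin{equation}\label{D}
\cD1=1+\frac i{12\omega},\qquad \cD x-\omega\cD1=0,\qquad
\cD x^2-\omega^2\cD1=\frac{i\delta}\pi\Big(1-\frac i{12\omega}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The integrand of $Z$ contains the extra factor $1+e^{-\pi x}$, which makes it entire. By the reflection formula and Stirling's series, in the respective sectors both integrands have the expansion $\sqrt{2\pi}\,e^{P(x)}\Psi(x)(1+\frac i{12x}+\cdots)$, where
\[
P(x)=\frac{i\pi}\delta\Big(\frac{x^2}2-xz\Big)+\frac i2(x\log x-x).
\]
The saddle point is $x=\omega$. There $P=-\frac{i\pi}{2\delta}\omega^2-\frac i2\omega$, $P''=\frac{i\pi}\delta(1+\eta/\omega)$ and $P'''=-i/(2\omega^2)$.

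Move the path to the parallel line through $\omega$, adjusting it slightly to avoid the poles. For $Y$ this crosses poles $x=i(2k+1)$ only if $\arg\omega<-3\pi/4$. In that case the residues add up to $O(e^{-\eps|\omega|})$, while $|e^{P(\omega)}|\ge1$. On the new line, the Gaussian factor dominates the growth of the Gamma function away from the saddle. So Laplace's method applies. For an amplitude $\mathcal A$ it gives the series
\[
\mathcal A-\frac{\mathcal A''}{2P''}+\frac{\mathcal A'P'''}{2P''^2}+\cdots,
\]
and the omitted terms do not affect \eqref{D}.
\end{proof}

Near $w=\sigma$ put $y=w-\sigma$, $\varkappa=1-\delta/(4\pi\sigma)$ and $z_0=\sigma-\eta\log(2\sigma\varkappa)$. Define $\omega$ by $z(w)-z_0=\omega+\eta\log\omega$. Then $\omega=\varkappa y+O(y^2/\sigma^2)$ for $|y|$ of order $\rho$.

On the disc $|z-\sigma|\le3\sigma/4$ let $h=\frac i\delta\sum_{j=0}^Nh_jV^{(2j-1)}$. Here $\sum h_jx^{2j}=\frac{\delta x/2}{\sin(\delta x/2)}$, and $V^{(-1)}$ is a real primitive of $V$. Then $h$ is imaginary on $\R$, and $h(\xi^-)-h(\xi^+)=V(\xi)+O(\sigma^{-N})$.

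\begin{lemma}\label{lp}
On the circle $|y|=\rho$,
\[
p:=L(w)-h(z(w))-\frac{i\pi}{2\delta}\omega^2-\frac i2\omega=p_0+p_1\omega+\frac{7i}{8\sigma}\omega^2+O(\sigma^{-2}\rho^4),
\]
where $\Re p_0=O(\log\sigma)$ and $p_1=O(\sigma^{-1}\log\sigma)$.
\end{lemma}

\begin{proof}
In the annulus $e^{-\eps\sigma}\le|y|\le\sigma/2$, the function $L-h\circ z$ is polynomially bounded and has the jump $O(\sigma^{-N})$. By Cauchy's formula it agrees on $|y|=\rho$, up to a negligible error, with the Cauchy integral of its values on $|y|=\sigma/2$.

Let $h_*(w)=\frac i\delta(\mu w-\frac\pi2w^2-\delta w\log w+\delta w)$. On $|y|=\sigma/2$ we have, up to $O(\log\sigma)$,
\begin{align*}
L(w)&=\frac1{2i}\int_{-\sigma}^\sigma\frac{\sigma-|w'|}{w-w'}dw'
=\frac{(w+\sigma)\log(w+\sigma)+y\log y-2w\log w}{2i},\\
h(z(w))&=h_*(w)+\frac y{2i}\log\frac y{w+\sigma}.
\end{align*}
The difference is $-iw\log(1+\sigma/w)-h_*(w)$, which is analytic for $|y|<\sigma$. By \eqref{sig}, its Taylor expansion is an imaginary constant plus
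\[
\frac i2y+\Big(\frac{i\pi}{2\delta}+\frac{5i}{8\sigma}\Big)y^2+O(\sigma^{-2}y^3).
\]
The error $O(\log\sigma)$ changes the $j$th Taylor coefficient by $O((2/\sigma)^j\log\sigma)$. Finally, substitute $y=\omega/\varkappa+O(\rho^2/\sigma^2)$.
\end{proof}

\begin{lemma}\label{lr}
We have $r_1^++r_1^-=-\dfrac i6\Big(1-\dfrac{3\delta}{2\pi\sigma}\Big)+O(\sigma^{-3/2})$.
\end{lemma}

\begin{proof}
We first show that, for every polynomial $\Psi$ and every $N$,
\begin{equation}\label{mom}
\oint_{|y|=\rho}R\,e^{p-p_0}\,\cD\Psi\,\Big(\frac{d\omega}{dw}\Big)^{1/2}dw=O(\sigma^{-N}),
\end{equation}
where $\cD\Psi$ is truncated at a sufficiently high order. Put $\hat\varphi=e^{-h}\varphi$ and $\hat\psi=e^{-h}\psi$, and evaluate $Y$ and $Z$ at $z-z_0$. By Lemma \ref{lY}, it suffices to estimate the integral of $\hat\psi Y\,dz$ over the image of the lower semicircle plus that of $\hat\varphi Z\,dz$ over the image of the upper one.

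By \eqref{bvp} and the definition of $Z$, for $|\xi-z_0|\le2\rho$,
\[
(\hat\psi Y)(\xi^-)-(\hat\varphi Z)(\xi^+)=(\hat\varphi Y)(\xi^-)-(\hat\varphi Y)(\xi^+)+O(\sigma^{C-N}).
\]
Here the error is controlled by the bounds $|\hat\varphi(\xi^+)|,|Y(\xi^-)|\le\sigma^C$. Let $x_1=x(\sigma-\rho)$ and $x_2=z(\sigma+\rho)$. Deform the two arcs onto the lines $\Im z=\pm\delta/2$. Up to a negligible error, what remains is
\[
\int_{x_1^-}^{x_1^+}\hat\varphi Y\,dz+\int_{x_2^-}^{x_2}(\hat\psi-\hat\varphi)Y\,dz+\int_{x_2}^{x_2^+}\hat\varphi\,(Z-Y)\,dz .
\]
On the last two segments $|e^{-h}Y|+|e^{-h}Z|\le\sigma^C$. There $\psi-\varphi$ is exponentially small, and $Y$ and $Z$ have the same expansion. So these two integrals are negligible.

For the first integral, consider the rectangle $|\Re z-x_1|\le\rho/2$, $|\Im z|\le\delta/2$. On its lower side, $\hat\varphi=O(\sigma^Ce^{-\eps\rho})$ by Lemma \ref{apri}(b), and $|Y|\le\sigma^C$. On its upper side, $|\hat\varphi|\le\sigma^C$, and $Y(\xi^+)=Z(\xi^+)-Y(\xi^-)$ is smaller than any power of $\sigma^{-1}$ by Lemma \ref{lY}. On the vertical sides $|\hat\varphi Y|\le e^{C\sigma}$, and their harmonic measure from the middle segment is $O(e^{-\eps\rho})$. Hence the first integral is negligible too, and \eqref{mom} is proved.

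Replacing $V(\xi)$ by $V(-\xi)$ replaces $R(w)$ by $\overline{R(-\bar w)}$. So everything proved at $\sigma$ has a counterpart at $-\sigma$. Let $\mathsf M$ be the maximum of $|R|$ on the two circles $|w\mp\sigma|=\rho$. Taking $\Psi=x^k$ in \eqref{mom} gives $|r^\pm_{k+1}|\le C_k\rho^k(\mathsf M+1)$. In \eqref{Rexp}, all terms beyond a fixed index add up to $O(\sigma^{-3})$. Hence $\mathsf M\le1+C(\mathsf M+1)/\rho$, so $\mathsf M=O(1)$ and $r_k^\pm=O(\rho^{k-1})$ for each fixed $k$. In particular, on $|y|=\rho$,
\[
R=1+\frac{r_1^-}{2\sigma}+\sum_{k\ge1}r_k^+y^{-k}+O(\sigma^{-2}\rho).
\]

Now take $\Psi=1-p_1x-\frac{7i}{8\sigma}x^2$. By Lemma \ref{lp} and \eqref{D}, up to $O(\sigma^{-2}\rho^4)$,
\[
e^{p-p_0}\cD\Psi=1+\frac i{12\omega}+\frac{7\delta}{8\pi\sigma}\Big(1-\frac i{12\omega}\Big)+\cdots
=\Big(1+\frac{7\delta}{8\pi\sigma}\Big)\Big(1+\frac{a_1}y+\cdots\Big).
\]
The dots stand for powers $\omega^{-j}$ or $y^{-j}$ with $j\ge2$ and bounded coefficients, and
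\[
a_1=\frac i{12}\Big(1-\frac{7\delta}{4\pi\sigma}+\frac\delta{4\pi\sigma}\Big)=\frac i{12}\Big(1-\frac{3\delta}{2\pi\sigma}\Big).
\]
Since $d\omega/dw=\varkappa+O(\rho/\sigma^2)$, formula \eqref{mom} and its counterpart give
\[
r_1^\pm=-a_1\Big(1\pm\frac{r_1^\mp}{2\sigma}\Big)+O(\sigma^{-2}\rho^5).
\]
Adding these two equations proves the lemma.
\end{proof}

Theorem \ref{tXi} follows from Lemmas \ref{lR}, \ref{lTheta} and \ref{lr}. We integrate it, using $d\log\Xi=\delta^{-1}\Delta\,d\mu$ and $d\mu=(\pi+\delta/\sigma)\,d\sigma$. The error term is integrable, and we obtain the following.

\begin{corollary}\label{cXi}
There is a constant $C>0$ such that, as $\lambda\to+\infty$,
\[
\Xi(\lambda)\sim C\,\lambda^{(\gamma^2-\alpha^2+1/8)/\delta}\,\sigma^{\gamma^2+\beta^2-1/3}\exp\Big(\frac{\pi\sigma^3}{6\delta}+\frac{3\sigma^2}4+\frac{\delta\sigma}\pi\Big).
\]
\end{corollary}

\section{Final computations}

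Let $S_*\subset\{1,-1\}$ be the set of dominant points. For $\tau\in S_*$, let $\sigma_\tau=\sigma_\tau(n)$ be the positive solution of
$(\sigma/2n)^{\delta_\tau}e^{\pi\sigma}=2\pi\lambda_\tau$.

\begin{theorem}\label{main}
Let $a$ and $b$ be as in Section 2, and assume (I) and (II). Then, as $n\to\infty$,
\[
D_n(a,b)=(E+o(1))\,G[c]^n\,n^\Omega\prod_{\tau\in S_*}(\log n)^{\gamma_\tau^2+\beta_\tau^2-\frac13}
\exp\Big(\frac{\pi\sigma_\tau^3}{6\delta_\tau}+\frac{3\sigma_\tau^2}4+\frac{\delta_\tau\sigma_\tau}\pi\Big),
\]
where, with $\Omega_r$ given by \eqref{Omr} for the non-dominant classes,
\[
\Omega=\sum_{\tau\notin S_*}(\alpha_\tau^2-\beta_\tau^2)+\sum_{\tau\in S_*}\Big(\gamma_\tau^2-\beta_\tau^2+\frac18\Big)+\sum_r\Omega_r .
\]
The constant $E$ is nonzero if and only if $B$ is nondegenerate.
\end{theorem}

\begin{proof}
Combine Theorem \ref{tFH}, Theorem \ref{sep2} and Corollary \ref{cXi}. By Theorem \ref{tXi}, replacing $n+d$ by $n$ changes $\log\Xi_\tau$ by $O(n^{-1}\log^2n)$. Finally, $\sigma_\tau\sim\pi^{-1}\delta_\tau\log n$.
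\end{proof}

For uniformly positive definite matrices the hypotheses need not be checked.

\begin{corollary}
Let $a$ and $b$ be as in Section 2. Suppose that $a\ge0$ and that $T_n(a)+H_n(b)\ge\eps T_n(a)$ for all $n$. Then the formula of Theorem \ref{main} holds with $E>0$.
\end{corollary}

\begin{proof}
We have $\Re\beta_\tau=0$ and $c_\tau>0$. Since the $b_k$ with $k\ge1$ are real, $\gamma_{\bt}=\gamma_\tau$ and $\kappa_{\bt}=\bar\kappa_\tau$. Take $F$ as at the beginning of Section 4, supported in one class $r$. Let $p_R=\Sigma_1F^R$, where $F^R_\tau(\zeta)=R^{\alpha_\tau+1/2}F_\tau(R\zeta)$. As $R\to\infty$, the Toeplitz part of $B(p_R,p_R)$ tends to $\sT^0(F,F)$. By \eqref{slit}, the Hankel part is
\[
\sum_{\tau\in r}R^{\delta_\tau}\Big(\bt\kappa_\tau\int_0^\infty t^{2\gamma_\tau}F_{\bt}\overline{F_\tau}\,dt+o(1)\Big)+o(1).
\]
If $\tau\ne\bt$, the leading term changes sign with $F_\tau$, so $\delta_\tau\le0$. If $\tau=\pm1$ and $\delta_\tau>0$, positivity forces $\lambda_\tau>0$. This proves (I). On the other classes we get $\sT^0+\sH^0\ge\eps\sT^0$, which by \eqref{symb} is (II) with $L_r=M_r=I$. Finally, $B(f,f)\ge\eps\|f\|_0^2$ on $\cH$, so $B$ is nondegenerate.
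\end{proof}

We end with three examples.

\begin{enumerate}
\item[(1)] Let $0<s<1$, $\delta=1-s$ and $(\sigma/2n)^\delta e^{\pi\sigma}=2\pi/\Gamma(s)$. Then, with $E>0$,
\[
\det\Big(\delta_{jk}+\frac1{(j+k+1)^s}\Big)_{j,k=0}^{n-1}\sim E\,n^{\frac{\delta^2}4+\frac18}(\log n)^{\frac{\delta^2}4-\frac13}\,
e^{\frac{\pi\sigma^3}{6\delta}+\frac{3\sigma^2}4+\frac{\delta\sigma}\pi}.
\]

\item[(2)] Let $a=2-2\cos\theta$ and $b_k=1/k$, so that the matrix is the discrete Laplacian plus the Hilbert matrix. Let $\sigma e^{\pi\sigma/2}=2\sqrt{2\pi}\,n$. Then, with $E>0$,
\[
D_n(a,b)\sim E\,n^{1/8}(\log n)^{-1/3}\,e^{\frac{\pi\sigma^3}{12}+\frac{3\sigma^2}4+\frac{2\sigma}\pi}.
\]

\item[(3)] Consider the general family in Section 3 of \cite{BE2}, with $C^\infty$ regular parts and real exponents. There $a$ has no jumps and has the exponents $\alpha^\pm$ at $\pm1$ and $\alpha_j^\pm$ at $\tau_j^{\pm1}$. The symbol $b$ has the parameters $(\alpha^\pm,\beta^\pm)$ at $\pm1$ and $((\alpha_j^++\alpha_j^-)/2,\beta_j)$ at both $\tau_j$ and $\bt_j$. Let $\nu^\pm$ and $\nu_j$ be the sums of the two entries of these pairs. As in that paper, assume $|\Re\nu^\pm\pm\frac12|<1$ and $|\Re\nu_j|<\frac12$.

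No point is dominant. Since $a\tilde a=b\tilde b$, where $\tilde a(z)=a(1/z)$, the eigenvalues of $A^{-1}W$ are $\mp\sin\pi\nu^\pm/\cosh\pi\xi$ and $\pm\sin\pi\nu_j/\cosh\pi\xi$. Condition (II) follows by making each block symmetric and multiplying it by a suitable unimodular number. Using
\[
\frac1{2\pi}\int_\R\log\Big(1+\frac{\cos\pi\nu}{\cosh\pi\xi}\Big)d\xi=\frac18-\frac{\nu^2}2,\qquad|\Re\nu|<1,
\]
we obtain $D_n(a,b)=(E+o(1))\,G[c]^nn^\Omega$ with
\[
\Omega=\sum_\pm\Big((\alpha^\pm)^2-\frac{\nu^\pm(\nu^\pm\pm1)}2\Big)+\sum_j\big((\alpha_j^+)^2+(\alpha_j^-)^2-\nu_j^2\big).
\]
In the four cases evaluated in \cite{BE2}, this reduces to the exponents found there.
\end{enumerate}

\end{document}
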